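\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ft}{{\mathfrak{t}}}
\newcommand{\Sym}{{\mathbb{S}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}

\title[The Leray--Hirsch Theorem for GKM Graphs]{A Short Proof of the
Leray--Hirsch Theorem for GKM Fiber Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillemin, Sabatini, and Zara proved that if a family of classes on a GKM
fiber bundle restricts to a basis on each fiber, then it is a basis for the
cohomology of the total graph over the cohomology of the base. We deduce this
theorem from one identity, which writes a multiple of a class on a fiber as a
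sum of classes supported at single vertices. The argument needs no computation
along the edges of the fibers. It also applies to $K$-theory and to graphs
labeled by ideals of a commutative ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $T$ be a torus with Lie algebra $\ft$, and let $\Sym=\Sym(\ft^*)$ be the
ring of real polynomials on $\ft$. If $M$ is a GKM manifold for $T$, then its
fixed points and invariant two-spheres form a graph $\Gamma$, and each oriented
edge $e$ of this graph carries a weight $\alpha_e\in\ft^*$. By \cite{GKM}, the
ring $H_T^*(M)$ can be identified with the ring $H_\alpha^*(\Gamma)$ of
$\Sym$-valued functions on the vertices whose values at the two ends of any edge
$e$ agree modulo $\alpha_e$. Such functions are called \emph{classes}. They can
be studied on abstract labeled graphs, with no manifold present (\cite{GZ}).

In \cite{GSZ1}, Guillemin, Sabatini, and Zara defined fiber bundles
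$\pi\colon\Gamma\to B$ of such graphs and proved a Leray--Hirsch theorem for them
(\cite[Theorem 3.5]{GSZ1}): classes $c_1,\ldots,c_m$ on $\Gamma$ that restrict to
a basis on every fiber form a basis of $H_\alpha^*(\Gamma)$ over
$H_{\alpha_B}^*(B)$. By hypothesis a class can be expanded in the $c_k$ one fiber
at a time, and the problem is to show that the coefficients are classes on $B$.
Their proof divides a certain function on a fiber by the label of an edge of $B$,
shows by a computation along the edges of the fiber that the quotient is again a
class, and then expands this quotient. The same authors use these steps for
$K$-theory in \cite[Theorem 5.2]{GSZ2}, and we know of no other proof of the
general statement. Versions with integer coefficients are studied by Sato
\cite{Sa} for homogeneous spaces, and by Kuroki and Solomadin \cite{KS}, who
adapt \cite{GSZ1} to projective bundles.

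In this note we replace those steps by the identity
\begin{equation}\label{eq:key}
  D f=\sum_{v} f(v)\,\tau_v \; .
\end{equation}
Here $f$ is a class on a fiber, $v$ runs over the vertices of that fiber, $D$ is
the product of the labels of its edges, and $\tau_v$ is the class equal to $D$ at
$v$ and to zero elsewhere. The identity is evident. Read in a basis, it says that
$D$ times any coordinate of $f$ is a linear combination of the values of $f$.
Thus a prime that divides all the values of $f$, but not $D$, divides all its
coordinates, and this is what the theorem requires.

Classes supported at one vertex are well known. The $\tau_v$ are multiples of the
Thom classes of Guillemin and Zara \cite{GZ}, similar functions are used for
graphs labeled by ideals in \cite{GTV}, and \eqref{eq:key} is a graph version of
the localization formula of \cite{AB}. Our contribution is the observation that
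they prove the Leray--Hirsch theorem directly. We take from \cite{GSZ1} the
definitions and the first reduction, which we prove again. No result of the cited
papers is used in the proof.

The note is arranged as follows. Section~\ref{sec:bundles} illustrates the idea
on the flag manifold of $\CC^3$ and recalls the definitions.
Section~\ref{sec:cohomology} contains the proof and compares it with the original
one. In Section~\ref{sec:rings} we apply the same argument to other coefficient
rings.

\section{GKM Fiber Bundles}
\label{sec:bundles}

\subsection{Motivating example}

The bundle $\mathcal{F}l(\CC^3)\to\CC P^2$ corresponds to the map of graphs
$\pi\colon S_3\to K_3$, $\pi(u)=u(1)$. The classes $c_1=1$ and $c_2(u)=x_{u(2)}$
give a basis on each fiber. The fiber over $1$ is a single edge, joining $123$ to
$132$, with label $D=x_2-x_3$. On this fiber
$$\tau_{123}=c_2-x_3c_1\; ,\qquad \tau_{132}=x_2c_1-c_2\; ,$$
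so for $f=b_1c_1+b_2c_2$ the identity \eqref{eq:key} becomes
$$Db_1=x_2f(132)-x_3f(123)\; ,\qquad Db_2=f(123)-f(132)\; .$$

Suppose that $f$ is the restriction of a class on $S_3$ that vanishes on the
fiber over $2$. The edges $(123,213)$ and $(132,231)$ both have label $x_1-x_2$,
so $x_1-x_2$ divides $f(123)$ and $f(132)$. Since it does not divide $D$, it
divides $b_1$ and $b_2$. The explicit coordinates of $\tau_{123}$ and $\tau_{132}$
played no part in this conclusion. We needed only that they are polynomials.

\subsection{GKM graphs and their fibrations}

As usual in GKM theory, graphs are finite. Each edge occurs with both
orientations, and we write $(v,w)$ for the edge from $v$ to $w$. A \emph{GKM
graph} $(\Gamma,\alpha)$ is a regular graph with labels $\alpha_e\in\ft^*$ on its
oriented edges, such that reversing an edge changes the sign of its label, and
\begin{enumerate}
\item[(A)] two distinct edges with the same initial vertex have linearly
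independent labels.
\end{enumerate}
The labels are also required to admit a compatible connection, a condition that
we will not use.

Let $(\Gamma,\alpha)$ and $(B,\alpha_B)$ be connected GKM graphs with vertex sets
$V$ and $V_B$, and with labels in the same space $\ft^*$. We write $\alpha_e$ for
the label of an edge $e$ of either graph. Consider the following conditions on a
map $\pi\colon V\to V_B$.
\begin{enumerate}
\item[(B)] If $(v,w)$ is an edge of $\Gamma$, then either $\pi(v)=\pi(w)$, or
$(\pi(v),\pi(w))$ is an edge of $B$ with the same label as $(v,w)$.
\item[(C)] If $e=(p,q)$ is an edge of $B$ and $\pi(v)=p$, then $\Gamma$ has an
edge $(v,w)$ with $\pi(w)=q$. We call it a \emph{lift} of $e$ at $v$.
\end{enumerate}
The \emph{fiber} $\Gamma_p$ is the subgraph of $\Gamma$ induced on
$V_p=\pi^{-1}(p)$.

A \emph{GKM fiber bundle}, as defined in \cite[Sections 2.3--2.4]{GSZ1}, is a map
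that satisfies (B) and (C) together with further conditions: lifts are unique,
they are compatible with connections, and they induce isomorphisms of GKM graphs
between adjacent fibers. Only (A), (B), and (C) are needed below.

\section{Cohomology of GKM Fiber Bundles}
\label{sec:cohomology}

\subsection{Classes}

\begin{definition}
A \emph{class} on $(\Gamma,\alpha)$ is a function $f\colon V\to\Sym$ such that
$\alpha_e$ divides $f(v)-f(w)$ for every edge $e=(v,w)$. The classes form an
$\Sym$-algebra $H_\alpha^*(\Gamma)$ under pointwise operations.
\end{definition}

The $\Sym$-algebras $H_{\alpha_B}^*(B)$ and $H_\alpha^*(\Gamma_p)$ are defined in
the same way. A class on $\Gamma$ restricts to a class on each fiber. If $\beta$
is a class on $B$, then $\pi^*\beta=\beta\circ\pi$ is a class on $\Gamma$ by (B),
and this makes $H_\alpha^*(\Gamma)$ a module over $H_{\alpha_B}^*(B)$.

\subsection{The Leray--Hirsch theorem}

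\begin{theorem}[Guillemin--Sabatini--Zara]\label{thm:main}
Let $\pi\colon(\Gamma,\alpha)\to(B,\alpha_B)$ be a GKM fiber bundle, or any map
of GKM graphs satisfying (B) and (C). Suppose that
$c_1,\ldots,c_m\in H_\alpha^*(\Gamma)$ restrict to an $\Sym$-basis of
$H_\alpha^*(\Gamma_p)$ for every $p\in V_B$. Then $H_\alpha^*(\Gamma)$ is a free
$H_{\alpha_B}^*(B)$-module with basis $c_1,\ldots,c_m$.
\end{theorem}

\begin{proof}
Let $c$ be a class on $\Gamma$. By hypothesis there are unique functions
$\beta_k\colon V_B\to\Sym$ such that $c=\sum_k(\pi^*\beta_k)\,c_k$. It therefore
suffices to show that $\alpha_e$ divides $\beta_k(p)-\beta_k(q)$ for every $k$
and every edge $e=(p,q)$ of $B$.

The class $g=c-\sum_j\beta_j(q)\,c_j$ vanishes on $V_q$. Each $v\in V_p$ is
joined to $V_q$ by a lift of $e$, so $\alpha_e$ divides $g(v)$.

Let $D$ be the product of the labels of the edges of $\Gamma_p$, each taken with
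one orientation. For $v\in V_p$, let $\tau_v\colon V_p\to\Sym$ be $D$ at $v$ and
zero elsewhere. It is a class on $\Gamma_p$, since its values are multiples of
every label of $\Gamma_p$. On $\Gamma_p$ we have $Dg=\sum_v g(v)\tau_v$. Writing
$a_{vk}\in\Sym$ for the coefficient of $c_k$ in $\tau_v$, and comparing the
coefficients of $c_k$ on the two sides, we obtain
\begin{equation}\label{eq:coordinates}
  D\,\bigl(\beta_k(p)-\beta_k(q)\bigr)=\sum_{v\in V_p} g(v)\,a_{vk}
  \equiv 0 \pmod{\alpha_e}\; .
\end{equation}
Every edge of $\Gamma_p$ shares its initial vertex with a lift of $e$, so by (A)
its label lies outside the prime ideal $\alpha_e\Sym$. Hence $D$ can be canceled
in \eqref{eq:coordinates}.
\end{proof}

\subsection{Comparison with the original proof}

The first two paragraphs of the proof are a condensed form of the opening steps
in \cite{GSZ1}. Both arguments arrive at the fact that $\alpha_e$ divides the
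values of $g$ on $V_p$. From there, \cite{GSZ1} and \cite{GSZ2} continue as
follows:
\begin{enumerate}
\item introduce the quotient $\eta=-g/\alpha_e$ on $V_p$;
\item compute the difference of $\alpha_e\eta$ along each edge of $\Gamma_p$,
using the congruences satisfied by the $c_k$ on that edge;
\item cancel $\alpha_e$ modulo the label of that edge, to conclude that $\eta$ is
a class;
\item expand $\eta$ in the basis, substitute, and apply linear independence.
\end{enumerate}
In our proof these four steps become the equation \eqref{eq:coordinates} and one
cancellation. There is no quotient that must be shown to be a class. The
functions $\tau_v$ are classes by inspection, and they depend on neither $c$ nor
$e$. The only congruences for $g$ that are invoked are those along the lifts
of $e$.

\begin{remark}
The reason for the theorem can be put in one sentence: once $D$ is inverted, the
edges of $\Gamma_p$ impose no conditions, so the $c_k$ become a basis for
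\emph{all} functions on $V_p$, and congruent functions have congruent
coordinates. Condition (A) ensures that no information modulo $\alpha_e$ is lost
by inverting $D$.
\end{remark}

\section{Other Coefficient Rings}
\label{sec:rings}

Since we never divided by $\alpha_e$, the labels need not even be principal
ideals. Let $R$ be a commutative ring. As in \cite{GTV} and \cite{Sa}, consider
finite graphs in which each unoriented edge $e$ is labeled by an ideal
$I_e\subset R$. Let $H(\Gamma)$ be the $R$-algebra of functions $f\colon V\to R$
such that $f(v)-f(w)\in I_e$ for every edge $e=(v,w)$.

\begin{theorem}\label{thm:rings}
Let $\pi\colon\Gamma\to B$ be a map of such graphs that satisfies (B), (C), and
\begin{enumerate}
\item[(A$'$)] for every edge $e=(p,q)$ of $B$, the label of each edge of
$\Gamma_p$ contains an element that acts injectively on $R/I_e$ by
multiplication.
\end{enumerate}
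If $c_1,\ldots,c_m\in H(\Gamma)$ restrict to an $R$-basis of every $H(\Gamma_p)$,
then they form a basis of $H(\Gamma)$ over $H(B)$.
\end{theorem}

\begin{proof}
Given $c\in H(\Gamma)$ and an edge $e=(p,q)$ of $B$, define $\beta_k$ and $g$ as
before. Then $g(v)\in I_e$ for all $v\in V_p$. Choose an element as in (A$'$) for
each edge of $\Gamma_p$, and let $D$ be their product. Since $D$ lies in every
label of $\Gamma_p$, the functions $\tau_v$ belong to $H(\Gamma_p)$. The equality
in \eqref{eq:coordinates} then shows that $D(\beta_k(p)-\beta_k(q))\in I_e$. As
$D$ acts injectively on $R/I_e$, it follows that $\beta_k(p)-\beta_k(q)\in I_e$.
\end{proof}

\begin{example}[$K$-theory]
Let $\pi$ be a GKM fiber bundle with labels in the weight lattice $\Lambda$. Let
$R=\ZZ[\Lambda]$ be the group ring, with basis $\{z^\gamma\}_{\gamma\in\Lambda}$,
and let $I_e=(1-z^{\alpha_e})$. Then $R/I_e=\ZZ[\Lambda/\ZZ\alpha_e]$. If
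$e=(p,q)$ is an edge of $B$ and $\gamma$ labels an edge of $\Gamma_p$, then
$\gamma$ has infinite order in $\Lambda/\ZZ\alpha_e$, by (A). An element of
$R/I_e$ killed by $1-z^\gamma$ has a finite support that is invariant under
translation by $\gamma$, and hence is zero. Thus (A$'$) holds, and
Theorem~\ref{thm:rings} gives \cite[Theorem 5.2]{GSZ2}.
\end{example}

\begin{example}[Integer coefficients]
Let $R=\ZZ[x_1,\ldots,x_n]$ and $I_e=(\alpha_e)$. By unique factorization, (A$'$)
holds if, for each edge $e=(p,q)$ of $B$, the labels of $\Gamma_p$ are relatively
prime to $\alpha_e$ in $R$.

Linear independence alone is not enough over $\ZZ$, as one sees from a graph and
a class used for another purpose in \cite[Example 1]{Sa}. Take $R=\ZZ[x,y]$ and
the square with vertices $(i,j)\in\{0,1\}^2$, mapped to a single edge by
$\pi(i,j)=i$. Label this edge and its lifts by $(2x)$, and the edges of the
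fibers by $(2y)$. The classes $c_1=1$ and $c_2(i,j)=2jy$ give a basis on both
fibers. In the expansion of the class $c(i,j)=2ijxy$, the coefficient of $c_2$ is
$\beta_2(i)=ix$, which is not a class on the base because $x\notin(2x)$.
\end{example}

\end{document}
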